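\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\newcommand{\iv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\Plus}{\Sigma^{+}}
\newcommand{\Puls}{\Sigma^{\oplus}}

\title[Planes with Moufang Additive Loops]
{The Structure of Projective Planes with Moufang Additive Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We answer a question of Banakh: if both additions of every ternary ring of a
projective plane have the inverse property, must they be associative? They must.
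In fact, the planes with this property are exactly the Moufang planes and the Fano
planes. In particular, the finite ones are Desarguesian.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{loop} is a set $Q$ with a binary operation which has a neutral element and
for which all translations $L_a : x\mapsto ax$ and $R_a : x\mapsto xa$ are bijective.
A loop has the \emph{left inverse property} if each $L_a\iv$ is a left translation,
and it has the \emph{inverse property} if, in addition, each $R_a\iv$ is a right
translation. Our references for loops are \cite{Br,Pf}, and for projective planes
they are \cite{HP,Pi}.

Every ordered quadrangle of a projective plane $\Pi$ determines a \emph{ternary ring}
$(R,T)$ \cite{Ha}. The affine points are the pairs $(x,y)\in R\times R$, and the
nonvertical lines have the equations $y = T(x,m,b)$. A ternary ring carries two
additions,
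\[
x + y = T(x,1,y) \qquad\text{and}\qquad x\oplus y = T(1,x,y) ,
\]
each of which makes $R$ into a loop. Following Banakh \cite{Ba}, we call $(R,+)$ a
\emph{plus loop} and $(R,\oplus)$ a \emph{puls loop} of $\Pi$. A plus loop describes
the lines through three collinear points, and a puls loop describes the points on
three concurrent lines. We refer to loops of either kind as \emph{additive loops}
of $\Pi$.

There are two classical families of planes all of whose additive loops are abelian
groups. A \emph{Moufang plane} is a plane in which the little Desargues theorem holds,
that is, a plane which is $(A,\omega)$-transitive for every flag $(A,\omega)$. Its
ternary rings are alternative division rings. A \emph{Fano plane} is a plane in which
the diagonal points of every quadrangle are collinear.

It is an old problem how much of the little Desargues theorem can be recovered from
laws imposed on the additive loops alone. Commutativity, associativity and the inverse
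property correspond to the little forms of the Pappus, Reidemeister and Bol closure
conditions, and each of these comes in two mutually dual versions, one for each
addition. Gleason used the Reidemeister condition to prove that finite Fano planes are
Desarguesian \cite{Gl}. L\"uneburg \cite{Lu61} and Kegel and L\"uneburg \cite{KL}
extended this to all finite planes satisfying the little Reidemeister condition; see
also \cite[\S3.4]{De}. Planes satisfying both little Pappus theorems were studied
in \cite{Lu60}.

\begin{definition}
A projective plane is \emph{inversive-add} (\emph{associative-add},
\emph{commutative-add}, resp.) if all of its plus loops and all of its puls loops have
the inverse property (are associative, are commutative, resp.).
\end{definition}

This terminology is also taken from \cite{Ba}. The list of open problems on weak
versions of the Desargues and Pappus axioms in that book contains the following.
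\medskip

\begin{quotation}\small
Is every (finite) inversive-add projective plane associative-add?
\end{quotation}
\medskip

\noindent The arguments of \cite{Gl,KL} rest on factorizations of finite groups, and
they take associativity as their starting point. We answer the question
affirmatively, with no finiteness assumption, by determining the planes concerned.

\begin{theorem}
\label{thm:main}
The following conditions on a projective plane $\Pi$ are equivalent.
\begin{enumerate}
\item Every additive loop of $\Pi$ has the left inverse property.
\item $\Pi$ is inversive-add.
\item Every additive loop of $\Pi$ is a Moufang loop.
\item $\Pi$ is associative-add.
\item $\Pi$ is commutative-add.
\item $\Pi$ is a Moufang plane or a Fano plane.
\end{enumerate}
If $\Pi$ is finite, these conditions hold if and only if $\Pi$ is Desarguesian.
\end{theorem}

Thus as soon as one quadrangle has noncollinear diagonal points, the little Bol
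condition and its dual together imply the little Desargues theorem.

The list in \cite{Ba} also contains one-sided questions: does a law for all plus loops
imply the same law for all puls loops? We do not settle these, nor the classical
question of whether every infinite Fano plane is a Moufang plane.
Theorem \ref{thm:main} does reduce the three one-sided questions for the inverse
property, associativity and commutativity to the first of them, in the sense of
Remark \ref{rem:one-sided}, and it answers all three for planes admitting a duality.

The proof uses each family of loops to control the other. To a nontrivial element $u$
of a plus loop we attach a harmonic conjugate $\nu(u)$ on the line at infinity. The
puls loops force $\nu$ to be a class function. Away from the involutions, its fibers
then cut every subgroup into abelian normal subgroups, and this yields commutativity.

The paper is arranged as follows. In \S\ref{sec:prelim}, we describe the additive loops
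by means of projectivities, and in \S\ref{sec:Moufang}, we check that conditions
(1)--(3) are equivalent and self-dual. The mapping $\nu$ is studied in
\S\ref{sec:harmonic}. In \S\ref{sec:invol}, we show, by moving the line at infinity,
that a single involution in an additive loop forces the plane to be Fano. These two
sections contain the new arguments. In \S\ref{sec:elations}, we construct elations in
the remaining case, and in \S\ref{sec:summary}, we assemble the proof of
Theorem \ref{thm:main} and draw some consequences.

Two ingredients are not new in substance, and we prove them only to keep the paper
self-contained. Lemmas \ref{lem:roots} and \ref{lem:squares}, on square roots, belong
to the theory of the subplane generated by a quadrangle, which goes back to Moufang
\cite{Mo}; compare \cite[Theorem 45.1.11]{Ba}. The passage from commutativity of both
additions to elations in Theorem \ref{thm:elations} is, to our knowledge, essentially
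due to L\"uneburg \cite{Lu60}.

\section{Preliminaries}
\label{sec:prelim}

Let $(A,\omega)$ be a flag of a projective plane $\Pi$. Relative to this flag, the
points off $\omega$ are called \emph{affine}, the lines through $A$ other than $\omega$
are called \emph{vertical}, and the points of $\omega$ other than $A$ are called
\emph{directions}. For a vertical line $\ell$, put $\ell^\circ = \ell\setminus\{A\}$.
For vertical lines $\ell,k$ and a direction $D$, let
\[
\pi_D^{\ell k} : \ell^\circ\to k^\circ ;\quad P\mapsto PD\cap k
\]
be the projection from $D$. We omit the superscript when the two lines are understood.
If $\ell\ne k$, then $D$ is determined by the image of any one point under $\pi_D$.
Mappings are composed from right to left.

For directions $B,C$, we call the permutation
\[
[\ell,k;B,C] = (\pi_B^{\ell k})\iv \pi_C^{\ell k}
\]
of $\ell^\circ$ a \emph{shift} at the flag $(A,\omega)$. It is trivial if $\ell = k$ or
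$B = C$, and otherwise it has no fixed points. For $B\ne C$ and for $\ell\ne k$,
respectively, put
\begin{align*}
\Plus(\ell;B,C) &= \{ [\ell,x;B,C] : x \text{ a vertical line} \} , \\
\Puls(\ell,k;B) &= \{ [\ell,k;B,D] : D \text{ a direction} \} .
\end{align*}
We call these sets \emph{plus sets} and \emph{puls sets}.

\begin{lemma}
\label{lem:shifts}
Let $\ell,k,k'$ be vertical lines and $B,C,D$ directions.
\begin{enumerate}
\item $[\ell,k;C,D] = [\ell,k;B,C]\iv [\ell,k;B,D]$.
\item $(\pi_B^{\ell k})\iv\, [k,k';B,C]\, \pi_B^{\ell k} = [\ell,k';B,C]\,[\ell,k;B,C]\iv$.
\item The order of $[\ell,k;B,C]$ does not change if $\ell$ and $k$, or $B$ and $C$,
are interchanged.
\item Every plus set and every puls set contains the identity and is sharply
transitive on $\ell^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate, and (2) follows from $\pi_D^{kk'}\pi_D^{\ell k} = \pi_D^{\ell k'}$.
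For (3): take $k' = \ell$ in (2) and $D = B$ in (1).

For (4): $[\ell,k;B,C]$ maps $P$ to $P'$ if and only if $PC\cap k = P'B\cap k$. Given
$P$, $P'$ and $B\ne C$, this holds for exactly one $k$. Given $P$, $P'$, $B$ and
$k\ne\ell$, it holds for exactly one $C$.
\end{proof}

If $\Sigma$ is a sharply transitive set of permutations of $\ell^\circ$ containing the
identity, and if $o\in\ell^\circ$, then there is a unique loop on $\ell^\circ$ with
neutral element $o$ whose set of left translations is $\Sigma$. We denote it by
$(\Sigma,o)$.

\begin{lemma}
\label{lem:loops}
Up to isomorphism, the plus loops (puls loops, resp.) of $\Pi$ are exactly the loops
$(\Sigma,o)$, where $\Sigma$ is a plus set (puls set, resp.) at some flag.
\end{lemma}

\begin{proof}
Take any coordinates in which $\omega$ is the line at infinity, $\ell$ is the $y$-axis
and $oB$ is the $x$-axis. If $k$ has abscissa $x$ and $D$ has slope $m$, then
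$[\ell,k;B,D]$ is the mapping $b\mapsto T(x,m,b)$. The unit point may be chosen on a
prescribed line $oC$, or on a prescribed line $k$, and every ternary ring arises in
this way.
\end{proof}

Since commutativity is what we have to prove, we write all additive loops
multiplicatively from now on, with neutral element $1$.

\begin{construction}
\label{cons:coord}
Let $Q = (\Plus(\ell;B,C),o)$ be a plus loop at the flag $(A,\omega)$. For $x\in Q$,
let $\ell_x$ be the vertical line with $[\ell,\ell_x;B,C] = L_x$. For $x,y\in Q$, let
$(x,y)$ denote the point in which the line joining $B$ to $y\in\ell^\circ$ meets
$\ell_x$. This identifies the affine points with $Q\times Q$, and we have
$\ell_1 = \ell$ and $o = (1,1)$. The affine lines through $A$, $B$ and $C$ are given by
\[
x = c, \qquad y = c, \qquad y = xc \qquad\qquad (c\in Q),
\]
respectively.
\end{construction}

\begin{lemma}
\label{lem:dual}
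\begin{enumerate}
\item The opposite of a plus loop is isomorphic to a plus loop.
\item The plus sets (puls sets, resp.) of the dual plane $\Pi^*$ are, up to
isomorphism, the sets $\{s\iv : s\in\Sigma\}$, where $\Sigma$ is a puls set (plus set,
resp.) of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): In Construction \ref{cons:coord}, let $n_c$ be the line $y = xc$. The shift
$[n_1,n_c;B,A]$ at the flag $(C,\omega)$ maps $(x,x)$, by way of $(x,xc)$, to
$(xc,xc)$. So the right translations of $Q$ form a plus set.

For (2): At the flag $(\omega,A)$ of $\Pi^*$, the roles of vertical lines and
directions are exchanged. The shift $[B,C;\ell,k]$ of $\Pi^*$ acts on the affine lines
through $B$, which we identify with their points on $\ell$. It carries such a point to
$k$ along a line through $B$, and then back to $\ell$ along a line through $C$. Thus it
is $[\ell,k;B,C]\iv$.
\end{proof}

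\begin{lemma}
\label{lem:abelian}
Let $\Sigma$ be a plus set or a puls set. If $(\Sigma,o)$ is commutative for every
$o\in\ell^\circ$, then $\Sigma$ is an abelian group, and each $(\Sigma,o)$ is
isomorphic to it.
\end{lemma}

\begin{proof}
Commutativity of $(\Sigma,o)$ means that $st(o) = ts(o)$ for all $s,t\in\Sigma$. Hence
$\Sigma$ generates a transitive abelian group. Such a group is regular, and so it
equals $\Sigma$.
\end{proof}

We call a quadrangle \emph{Fano} if its diagonal points are collinear, and a
quadrilateral \emph{Fano} if its diagonals are concurrent. In either case this means
that the figure lies in a subplane of order $2$. Consequently, $\Pi$ is a Fano plane if
and only if all of its quadrilaterals are Fano.

\begin{lemma}
\label{lem:fano}
Let $s = [\ell,k;B,C]$ be a nontrivial shift and let $O\in\ell^\circ$. Then
$s^2(O) = O$ if and only if the quadrilateral $\omega, k, OB, OC$ is Fano. In
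particular, $\Pi$ is a Fano plane if and only if $s^2 = 1$ for all shifts $s$ at all
flags.
\end{lemma}

\begin{proof}
The diagonals are $\ell$, the line joining $B$ to $OC\cap k$, and the line joining $C$
to $OB\cap k$. The last two meet $\ell$ in $s(O)$ and $s\iv(O)$. For the second
assertion, note that every quadrilateral has this form.
\end{proof}

\section{Moufang loops}
\label{sec:Moufang}

A loop is a \emph{left Bol loop} if $L_uL_vL_u$ is a left translation for all $u,v$.
It is a \emph{Moufang loop} if it satisfies $u(v(uw)) = ((uv)u)w$. We need the
following standard facts.

\begin{proposition}[\cite{Br,Pf}]
\label{prop:Moufang}
A loop is Moufang if and only if both it and its opposite are left Bol loops.
In a Moufang loop,
\begin{enumerate}
\item any two elements generate a subgroup,
\item $L_uL_vL_u = L_{uvu}$ and $L_u^n = L_{u^n}$ for all $u,v$ and all integers $n$.
\end{enumerate}
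In particular, Moufang loops have the inverse property.
\end{proposition}

\begin{lemma}
\label{lem:Moufang}
Suppose that every additive loop of $\Pi$ has the left inverse property. Then
\begin{enumerate}
\item the plus loops of $\Pi^*$ are the puls loops of $\Pi$, and vice versa,
\item every additive loop of $\Pi$ is Moufang,
\item if the square of a shift has a fixed point, then it is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that all plus sets and puls sets are closed under inversion, and so
(1) follows from Lemma \ref{lem:dual}(2).

For (2): By (1), it is enough to treat a plus loop $Q$, with the notation of
Construction \ref{cons:coord}. By Lemma \ref{lem:shifts}(2), the plus set
$\Plus(\ell_u;B,C)$ is isomorphic to $\{L_vL_u\iv : v\in Q\}$. As this set is closed
under inversion, for each $v$ there is a $w$ with $L_uL_v\iv = L_wL_u\iv$, that is,
$L_uL_v\iv L_u = L_w$. Since $L_v\iv$ runs through all left translations, $Q$ is a left
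Bol loop. By Lemma \ref{lem:dual}(1), so is its opposite.

For (3): A shift is a left translation $L_u$ of a Moufang loop, and $L_u^2 = L_{u^2}$.
\end{proof}

\emph{From here to the end of \S\ref{sec:elations}}, we assume that every additive loop
of $\Pi$ has the left inverse property. By Lemma \ref{lem:Moufang}(1), the same is then
true of $\Pi^*$, and so whatever we prove for plus loops also holds for puls loops.

\begin{lemma}
\label{lem:strip}
At any flag, let $k\ne k'$ be vertical lines and let $D,E$ be directions. Then there is
a direction $F$ such that $\pi_F = \pi_D\pi_E\iv\pi_D$ as mappings from $k^\circ$ to
$k'^\circ$. It satisfies
\[
[k,k';D,F] = [k,k';D,E]\iv \qquad\text{and}\qquad [k,k';E,F] = [k,k';E,D]^2 .
\]
\end{lemma}

\begin{proof}
Since $\Puls(k,k';D)$ is closed under inversion, there is an $F$ with
$\pi_D\iv\pi_F = \pi_E\iv\pi_D$. All three equations are rearrangements of this one.
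\end{proof}

\section{Harmonic conjugates}
\label{sec:harmonic}

In this section, $Q$ is a plus loop, and the notation is that of
Construction \ref{cons:coord}. For $1\ne u\in Q$, let $\nu(u)$ be the direction of the
line joining $(1,1)$ and $(u,u\iv)$. Then $\nu(u)\ne A,B$, and
\begin{equation}
\label{eq:nuC}
\nu(u) = C \quad\text{if and only if}\quad u^2 = 1 .
\end{equation}
Geometrically, $\nu(u)$ is the harmonic conjugate of $C$ with respect to $A$ and $B$,
constructed from the quadrangle $(1,1)$, $(u,1)$, $(u,u\iv)$, $(1,u\iv)$.

\begin{lemma}
\label{lem:slide}
Let $G$ be a subgroup of $Q$, let $1\ne u\in G$, and let $x,y\in G$.
\begin{enumerate}
\item The line joining $(x,y)$ and $(ux,u\iv y)$ has direction $\nu(u)$.
\item $\pi_{\nu(u)} = \pi_B\pi_C\iv\pi_B$ as mappings from $\ell_x^\circ$ to
$\ell_{ux}^\circ$.
\item $\nu(u\iv) = \nu(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
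Let $F(x,y)$ be the direction of the line in (1). The projections from $\ell_x$ to
$\ell_{ux}$ satisfy $\pi_B(x,y) = (ux,y)$ and $\pi_C(x,y) = (ux,uy)$ for all $y\in G$.
Hence
\[
\pi_B\pi_C\iv\pi_B(x,y) = (ux,u\iv y) .
\]
By Lemma \ref{lem:strip}, $\pi_B\pi_C\iv\pi_B = \pi_{F(x,y)}$, and so $F(x,y)$ does not
depend on $y$.

Now pass to the flag $(B,\omega)$, and project from the line with ordinate $y$ to the
line with ordinate $u\iv y$. For all $x\in G$, we have $\pi_A(x,y) = (x,u\iv y)$ and
$\pi_C(x,y) = (u\iv x,u\iv y)$. Hence
\[
\pi_A\pi_C\iv\pi_A(x,y) = (ux,u\iv y) ,
\]
and Lemma \ref{lem:strip} shows that $F(x,y)$ does not depend on $x$ either. Thus
$F(x,y) = F(1,1) = \nu(u)$, which proves (1) and (2).

(3) is the case $(x,y) = (u\iv,u)$ of (1).
\end{proof}

\begin{lemma}
\label{lem:roots}
\begin{enumerate}
\item For $u\in Q$, the points $(1,u^2)$, $(u,u)$, $(u^2,1)$ are collinear.
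\item In any additive loop, $u^2 = v^2\ne 1$ implies $u = v$.
\item If two shifts in the same plus set or puls set have the same nontrivial square,
then they are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from two applications of Lemma \ref{lem:slide}(1).

For (2): By duality, we may work in $Q$. Put $w = u^2 = v^2$. By (1), both $(u,u)$ and
$(v,v)$ lie on the line joining $(1,w)$ and $(w,1)$. They also lie on the line $y = x$,
which does not contain $(1,w)$. Hence they coincide.

(3) follows from (2) and $L_u^2 = L_{u^2}$.
\end{proof}

So far we have used the puls loops at $A$ and at $B$. Those at $C$ give the decisive
property of $\nu$.

\begin{lemma}
\label{lem:class}
$\nu(gvg\iv) = \nu(v)$ for all $g,v\in Q$ with $v\ne 1$.
\end{lemma}

\begin{proof}
We compute in the group $G = \sbl{g,v}$. By \eqref{eq:nuC}, we may assume that
$v^2\ne 1$. Then the lines
\[
k : \ y = xv \qquad\text{and}\qquad k' : \ y = xv\iv
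\]
are distinct, and they are vertical relative to the flag $(C,\omega)$. All projections
below go from $k$ to $k'$.

Let $t\in G$, and put $w = tvt\iv$ and $D = \nu(w)$. By \eqref{eq:nuC}, $D\ne C$. The
points $(w\iv t,t)$ and $(t,wt)$ lie on $k$, while $(t,w\iv t)$ and $(wt,t)$ lie on
$k'$. By Lemma \ref{lem:slide}(1),
\[
(w\iv t,t) \overset{\pi_D}{\longmapsto} (t,w\iv t)
\overset{\pi_A\iv}{\longmapsto} (t,wt) \overset{\pi_D}{\longmapsto} (wt,t) .
\]
Thus $\pi_D\pi_A\iv\pi_D$ agrees with $\pi_B$ at one point. By Lemma \ref{lem:strip},
the two mappings are equal, and
\[
[k,k';A,D]^2 = [k,k';A,B] \ne 1 .
\]
The right side does not involve $t$. By Lemma \ref{lem:roots}(3), applied to
$\Puls(k,k';A)$, the direction $D$ is therefore the same for all $t$. Now compare
$t = g$ with $t = 1$.
\end{proof}

\begin{lemma}
\label{lem:fibers}
Let $G$ be a subgroup of $Q$, and let $D\ne B,C$ be a direction. Then
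\[
G_D = \{1\}\cup\{ u\in G : u\ne 1,\ \nu(u) = D \}
\]
is an abelian normal subgroup of $G$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:slide}(3) and \ref{lem:class}, $G_D$ is closed under inversion and
under conjugation in $G$. Let $a,b\in G_D\setminus\{1\}$. Starting from $o = (1,1)$,
apply Lemma \ref{lem:slide}(1) first with $u = a$ and then with $u = b$. Start again
from $o$, and apply it first with $u = b$ and then with $u = bab\iv$. We find that the
line $oD$ contains both of the points
\[
(ba,\ b\iv a\iv) \qquad\text{and}\qquad (ba,\ ba\iv b^{-2}) .
\]
Since $oD$ is not vertical, $b\iv a\iv = ba\iv b^{-2}$, that is, $(aba\iv)^2 = b^2$.
By \eqref{eq:nuC}, $b^2\ne 1$, and so Lemma \ref{lem:roots}(2) gives $ab = ba$. The
first of the two points is now $(ba,(ba)\iv)$, whence $ba\in G_D$.
\end{proof}

Let $H(Q) = \{1\}\cup\{u\in Q : u^2\ne 1\}$ be the set of elements of $Q$ which are
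not involutions.

\begin{proposition}
\label{prop:H}
\begin{enumerate}
\item Any two elements of $H(Q)$ commute.
\item $H(Q)$ is closed under products and inverses.
\item If $j\in Q$ is an involution and $a\in H(Q)$, then $L_jL_aL_j = L_a\iv$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a,b\in H(Q)\setminus\{1\}$ and put $G = \sbl{a,b}$.

For (1): If $\nu(a) = \nu(b)$, use Lemma \ref{lem:fibers}. Otherwise $G_{\nu(a)}$ and
$G_{\nu(b)}$ are normal subgroups of $G$ with trivial intersection, and so they
centralize each other.

For (2): If $(ab)^2 = 1$, then $a^2 = b^{-2}$ by (1), and so $ab = 1$ by
Lemma \ref{lem:roots}(2). Closure under inverses is obvious.

For (3): We have $ja\notin H(Q)$, for otherwise $j = (ja)a\iv\in H(Q)$ by (2). Hence
$(ja)^2 = 1$, that is, $jaj = a\iv$. Now use Proposition \ref{prop:Moufang}(2).
\end{proof}

\section{Involutions occur only in Fano planes}
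\label{sec:invol}

Proposition \ref{prop:H} still allows $Q$ to be, for instance, the symmetric group of
degree $3$. To exclude such loops, we compare flags which have the same point but
different lines.

Fix a point $A$. Let $B,C$ be points such that $A,B,C$ are distinct and collinear. For
lines $k,k'$ through $A$ other than $BC$, we write
\[
k\sim_{BC} k'
\]
if the shift $[k,k';B,C]$ at the flag $(A,BC)$ is \emph{not} an involution. By
Lemma \ref{lem:shifts}(3), this relation is symmetric and does not depend on the order
of $B$ and $C$.

Next, let $m,n$ be distinct lines not through $A$. For lines $k,k'$ through $A$ which
miss $m\cap n$, we write $k\approx_{mn}k'$ if $k = k'$ or if the quadrilateral
$k,k',m,n$ is \emph{not} Fano.

\begin{lemma}
\label{lem:equiv}
Both $\sim_{BC}$ and $\approx_{mn}$ are equivalence relations.
\end{lemma}

\begin{proof}
Only transitivity needs proof. In the notation of Construction \ref{cons:coord}, the
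following are equivalent for distinct $x,y\in Q$:
\begin{enumerate}
\item[(a)] $(yx\iv)^2 = 1$,
\item[(b)] $[\ell_x,\ell_y;B,C]$ is an involution,
\item[(c)] the quadrangle $A,B,(x,x),(y,y)$ is Fano.
\end{enumerate}
Indeed, the shift in (b) is conjugate to $L_yL_x\iv$ by Lemma \ref{lem:shifts}(2), and
the square of $L_yL_x\iv$ maps $1$ to $(yx\iv)^2$. So (a) and (b) are equivalent by
Lemma \ref{lem:Moufang}(3). The diagonal points in (c) are $C$, $(x,y)$ and $(y,x)$.
They are collinear if and only if $x\iv y = y\iv x$, and in the group $\sbl{x,y}$ this
is equivalent to (a).

By Proposition \ref{prop:H}(2), if (a) fails for the pairs $1,x$ and $1,y$, then it
fails for the pair $x,y$. Since $\ell_1$ may be any vertical line, $\sim_{BC}$ is
transitive.

Similarly, let $A,B$ be any two points, and let $P,P',P''$ be distinct points off $AB$
on a line containing neither $A$ nor $B$. Take this line as the line $y = x$, with
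$o = P$. We see that if the quadrangles $ABPP'$ and $ABPP''$ are not Fano, then neither
is $ABP'P''$. The dual of this statement is the transitivity of $\approx_{mn}$.
\end{proof}

\begin{lemma}
\label{lem:axis}
At the flag $(A,\omega)$, let $B\ne C$ be directions, and let $\ell\ne\omega'$ be
vertical lines with $\ell\sim_{BC}\omega'$. Let $O\in\ell^\circ$, and put
$B' = OB\cap\omega'$ and $C' = OC\cap\omega'$. Then for every line $k\ne\omega,\omega'$
through $A$,
\[
\ell\sim_{BC}k \quad\text{if and only if}\quad \ell\sim_{B'C'}k .
\]
\end{lemma}

\begin{proof}
We may assume that $k\ne\ell$. Put $m = OB = OB'$ and $n = OC = OC'$. By
Lemmas \ref{lem:fano} and \ref{lem:Moufang}(3), the left side says that
$\omega\approx_{mn}k$, the right side says that $\omega'\approx_{mn}k$, and the
hypothesis says that $\omega\approx_{mn}\omega'$. Apply Lemma \ref{lem:equiv}.
\end{proof}

\begin{proposition}
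\label{prop:mixed}
If an additive loop contains an involution, then all of its nontrivial elements are
involutions.
\end{proposition}

\begin{proof}
By duality, we may consider a plus loop $Q$, with the notation of
Construction \ref{cons:coord}. Suppose that $j\in Q$ is an involution and that
$1\ne a\in H(Q)$. By Proposition \ref{prop:H}(2), $1\ne a^2\in H(Q)$, and so
$a^4\ne 1$. Put
\[
D = \nu(a), \qquad k_0 = \ell_1, \qquad k_1 = \ell_a, \qquad k_2 = \ell_{a^2},
\qquad k = \ell_j .
\]
These four lines are distinct, and so are the directions $B,C,D$.

Let $\alpha = L_a$. By Lemma \ref{lem:slide}(2),
\begin{equation}
\label{eq:alpha}
[k_0,k_1;B,C] = \alpha, \qquad [k_0,k_1;B,D] = \alpha\iv, \qquad
[k_0,k_1;C,D] = \alpha^{-2} .
\end{equation}
The same formulas hold for the pair $k_1,k_2$, with $\alpha$ replaced by
$[k_1,k_2;B,C]$, which is conjugate to $L_{a^2}L_a\iv = \alpha$. None of these shifts
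is an involution. Hence $k_0,k_1,k_2$ are equivalent under each of $\sim_{BC}$,
$\sim_{BD}$ and $\sim_{CD}$. On the other hand, $k_0\not\sim_{BC}k$. We claim that also
\begin{equation}
\label{eq:claim}
k_0\not\sim_{BD}k \qquad\text{and}\qquad k_0\not\sim_{CD}k .
\end{equation}
In both cases we use Lemma \ref{lem:slide}(1) to locate the projections of $D$.

For the first, put $B' = (a,1)$ and $C' = (a,a)$. Projection onto $k_1$ from the point
$(1,1)\in k_0$ takes $B,C$ to $B',C'$. So $k_0\not\sim_{B'C'}k$ by
Lemma \ref{lem:axis}. Projection onto $k_1$ from the point $(1,a)\in k_0$ takes $D,B$
to $B',C'$. The same lemma now gives $k_0\not\sim_{BD}k$.

For the second, put $B'' = (a^2,1)$ and $C'' = (a^2,a^2)$. Projection onto $k_2$ from
$(1,1)\in k_0$ takes $B,C$ to $B'',C''$. By Lemma \ref{lem:axis},
$k_0\not\sim_{B''C''}k$ and $k_0\sim_{B''C''}k_1$, and therefore
$k_1\not\sim_{B''C''}k$. Projection onto $k_2$ from $(a,a)\in k_1$ takes $D,C$ to
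$B'',C''$. Hence $k_1\not\sim_{CD}k$, and so $k_0\not\sim_{CD}k$. This proves
\eqref{eq:claim}.

Thus all three of the shifts
\[
\beta = [k_0,k;B,C], \qquad \gamma = [k_0,k;B,D], \qquad
\beta\iv\gamma = [k_0,k;C,D]
\]
are involutions. Apply Proposition \ref{prop:H}(3) to the three plus sets which contain
them, and use \eqref{eq:alpha}. We find that conjugation by $\beta$ and by $\gamma$
inverts $\alpha$, and that conjugation by $\beta\iv\gamma$ inverts $\alpha^2$. But by
the first two statements, $\beta\iv\gamma$ commutes with $\alpha$. Hence
$\alpha^4 = 1$, contrary to $a^4\ne 1$.
\end{proof}

\begin{theorem}
\thmlabelfalse
\label{thm:dichotomy}
Either $\Pi$ is a Fano plane, or no additive loop of $\Pi$ contains an involution.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:mixed}, whether a nontrivial shift $[\ell,k;B,C]$ is an
involution depends neither on $k$ nor on $C$. By Lemma \ref{lem:shifts}(3), it depends
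neither on $\ell$ nor on $B$. So if one shift at a flag is an involution, then all
nontrivial shifts at that flag are involutions. Call such a flag \emph{even}. By
Lemmas \ref{lem:fano} and \ref{lem:Moufang}(3), a flag is even if and only if it
belongs to a subplane of order $2$.

Let $(A,\omega)$ be even. By Lemma \ref{lem:fano}, any vertical line $k$ and any
direction $B$ lie, together with $A$ and $\omega$, in a subplane of order $2$. Hence
$(A,k)$ and $(B,\omega)$ are even. Any flag can be reached from any other by changing
the point or the line, one at a time. Therefore either no flag is even or all flags
are, and in the latter case $\Pi$ is a Fano plane by Lemma \ref{lem:fano}.
\end{proof}

\section{Planes without involutions are Moufang}
\label{sec:elations}

In this section, we assume in addition that $\Pi$ is not a Fano plane.

\begin{lemma}
\label{lem:groups}
Every plus set and every puls set is an abelian group.
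\end{lemma}

\begin{proof}
By Theorem \ref{thm:dichotomy}, $H(Q) = Q$ for every plus loop $Q$. Hence all additive
loops are commutative, by Proposition \ref{prop:H}(1) and duality. Now apply
Lemma \ref{lem:abelian}.
\end{proof}

\begin{lemma}
\label{lem:squares}
Every element of a plus loop $Q$ is a square.
\end{lemma}

\begin{proof}
We use Construction \ref{cons:coord}, and we put $m = oB$ and $n = oC$. Let
$1\ne w\in Q$. The line joining $(1,w)$ and $(w,1)$ has direction $\nu(w)\ne C$ and
does not contain $o$. So it meets $n$ in an affine point $M = (h(w),h(w))$ with
$h(w)\ne 1$. By Lemma \ref{lem:roots}(1), $h(u^2) = u$ for all $u\ne 1$, and in
particular $h(h(w)^2) = h(w)$. It therefore suffices to show that $h$ is injective.

Put $W = (w,w)$. Relative to the flag $(o,n)$, the lines $\ell$ and $m$ are vertical,
and $C,W,M$ are directions. The projections from $\ell$ to $m$ satisfy
\[
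(1,w) \overset{\pi_W}{\longmapsto} B \overset{\pi_C\iv}{\longmapsto} A
\overset{\pi_W}{\longmapsto} (w,1) = \pi_M(1,w) .
\]
By Lemma \ref{lem:strip}, $[\ell,m;C,W]^2 = [\ell,m;C,M]\ne 1$. By
Lemma \ref{lem:roots}(3), $M$ determines $W$.
\end{proof}

\begin{theorem}
\label{thm:elations}
$\Pi$ is a Moufang plane.
\end{theorem}

\begin{proof}
Fix a flag $(A,\omega)$, a vertical line $\ell$ and a direction $B$, and put
$g(k,D) = [\ell,k;B,D]$. For vertical lines $k,k'$ and directions $D,E$, consider
\[
a = g(k,D), \qquad b = g(k,E), \qquad c = g(k',E), \qquad d = g(k',D) .
\]
We claim that $a^2$ commutes with $c$. By Lemma \ref{lem:groups}, each of $a,c$
commutes with each of $b,d$. By Lemmas \ref{lem:groups} and \ref{lem:shifts}(2),
$da\iv$ commutes with $cb\iv$. By Lemmas \ref{lem:groups} and \ref{lem:shifts}(1),
$a\iv b$ commutes with $d\iv c$.

Write $[s,t] = sts\iv t\iv$. The last two relations say that
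\[
[a\iv,c]\,[d,b\iv] = 1 \qquad\text{and}\qquad [a\iv,c]\,[b,d\iv] = 1 .
\]
So $[a\iv,c]$ lies in $\sbl{a,c}\cap\sbl{b,d}$, and hence it is central in
$\sbl{a,b,c,d}$. Thus $\sbl{a,c}$ and $\sbl{b,d}$ are nilpotent of class at most $2$,
and the two equations become $[a,c] = [b,d]$ and $[a,c] = [b,d]\iv$. It follows that
$[a^2,c] = [a,c]^2 = 1$, as claimed.

By Lemma \ref{lem:squares}, every $g(k,D)$ is the square of some $g(k'',D)$.
Consequently, the permutations $g(k,D)$ generate an abelian group $\Gamma$, which is
transitive on $\ell^\circ$.

For $y\in\ell^\circ$, denote the affine point $\pi_B^{\ell k}(y)$ by $(k,y)$. The affine
part of the line joining $y\in\ell^\circ$ to a direction $D$ consists of the points
$(k,g(k,D)y)$, where $k$ runs through the vertical lines. Hence for $\gamma\in\Gamma$,
the mapping $(k,y)\mapsto(k,\gamma y)$ takes the line $yD$ to the line $(\gamma y)D$,
and it fixes every vertical line. It therefore extends to an elation with center $A$
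and axis $\omega$. Thus $\Pi$ is $(A,\omega)$-transitive, and the flag was arbitrary.
\end{proof}

\section{Summary of results on inversive-add planes}
\label{sec:summary}

We now drop the standing assumptions on $\Pi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(5)$\implies$(4) is Lemma \ref{lem:abelian}, and
(4)$\implies$(3)$\implies$(2)$\implies$(1) are clear.

(1)$\implies$(6): This is Theorem \ref{thm:elations}.

(6)$\implies$(5): In a Moufang plane, every ternary ring is an alternative division
ring \cite{HP,Pi}, and both of its additive loops coincide with the additive group of
that ring. In a Fano plane, every shift has trivial square by Lemma \ref{lem:fano}. If
$s,t$ lie in the same plus set or puls set, then $s^2 = t^2 = (st)^2 = 1$ by
Lemma \ref{lem:shifts}(1),(2), and so $st = ts$.

Finally, Desarguesian planes are Moufang. Finite Moufang planes are Desarguesian by the
Artin--Zorn theorem \cite{HP}, and finite Fano planes are Desarguesian by Gleason's
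theorem \cite{Gl}.
\end{proof}

\begin{corollary}
Let $\Pi$ contain a quadrangle whose diagonal points are not collinear. If every
additive loop of $\Pi$ has the left inverse property, then every ternary ring of $\Pi$
is an alternative division ring.
\end{corollary}

\begin{corollary}
\label{coro:selfdual}
Let $\Pi$ be a projective plane which is isomorphic to its dual. The following
conditions are equivalent.
\begin{enumerate}
\item Every plus loop has the left inverse property.
\item Every plus loop is associative.
\item Every plus loop is commutative.
\item $\Pi$ is a Moufang plane or a Fano plane.
\end{enumerate}
The same holds with puls loops in place of plus loops.
\end{corollary}

\begin{proof}
(4)$\implies$(3) is part of Theorem \ref{thm:main}, (3)$\implies$(2) is
Lemma \ref{lem:abelian}, and (2)$\implies$(1) is trivial. If (1) holds, then the plus
sets of $\Pi^*\cong\Pi$ are closed under inversion. By Lemma \ref{lem:dual}(2), so are
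the puls sets of $\Pi$, and Theorem \ref{thm:main} gives (4). The argument for puls
loops is the same.
\end{proof}

\begin{remark}
\label{rem:one-sided}
It is asked in \cite{Ba}, separately for the inverse property, for associativity and
for commutativity, whether the law holds in all plus loops of a projective plane if and
only if it holds in all puls loops. By Lemma \ref{lem:abelian} and
Theorem \ref{thm:main}, an affirmative answer for the inverse property would give an
affirmative answer for the other two laws. It would also show that, outside the class
of Fano planes, a single little Pappus or little Reidemeister condition implies the
little Desargues theorem. Our proof does not give this. For example,
Lemma \ref{lem:class} uses the Moufang law in a plus loop and the uniqueness of square
roots in a puls loop.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} T.~Banakh, \emph{Linear Geometry and Algebra}, arXiv:2506.14060.

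\bibitem{Br} R.~H.~Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.

\bibitem{De} P.~Dembowski, \emph{Finite Geometries}, Springer, 1968.

\bibitem{Gl} A.~M.~Gleason, Finite Fano planes,
\emph{Amer. J. Math.} \textbf{78} (1956), 797--807.

\bibitem{Ha} M.~Hall, Projective planes,
\emph{Trans. Amer. Math. Soc.} \textbf{54} (1943), 229--277.

\bibitem{HP} D.~R.~Hughes and F.~C.~Piper, \emph{Projective Planes}, Springer, 1973.

\bibitem{KL} O.~H.~Kegel and H.~L\"uneburg, \"Uber die kleine Reidemeisterbedingung II,
\emph{Arch. Math.} \textbf{14} (1963), 7--10.

\bibitem{Lu60} H.~L\"uneburg, \"Uber die beiden kleinen S\"atze von Pappos,
\emph{Arch. Math.} \textbf{11} (1960), 339--341.

\bibitem{Lu61} H.~L\"uneburg, \"Uber die kleine Reidemeisterbedingung,
\emph{Arch. Math.} \textbf{12} (1961), 382--384.

\bibitem{Mo} R.~Moufang, Zur Struktur der projektiven Geometrie der Ebene,
\emph{Math. Ann.} \textbf{105} (1931), 536--601.

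\bibitem{Pf} H.~O.~Pflugfelder, \emph{Quasigroups and Loops: Introduction},
Heldermann, 1990.

\bibitem{Pi} G.~Pickert, \emph{Projektive Ebenen}, 2nd ed., Springer, 1975.

\end{thebibliography}

\end{document}
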